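\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amsthm}
\usepackage{paralist}
\usepackage[bookmarks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{underdog}{Underdog Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\size}[1]{{\left|#1\right|}}
\newcommand{\pair}[1]{{\left\langle#1\right\rangle}}
\renewcommand{\phi}{\varphi}
\newcommand{\N}{\mathbb{N}}
\DeclareMathOperator{\code}{code}
\numberwithin{equation}{section}

\title{On list approximability of minimal programs\\ for total functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
From a string one can compute a quadratic-size list containing a nearly shortest description of it. Teutsch and Zimand asked for an analogue in which the input is a program for a function, and Vereshchagin showed that computable lists must then be exponentially long. We prove a positive theorem. From any $n$-bit program for a total function $f$, one can enumerate $O(n^2)$ programs, one of which computes $f$ on all but finitely many inputs and is at most $O(1)$ bits longer than the shortest program for $f$. Each concession is necessary: the lists become exponential again if the function may be partial, if the number of errors is bounded in advance, or if the enumeration must halt. The source of the result is a canonical form. Every total recursive function has a finite name, shared by no other such function, which can be found from any of its $n$-bit programs with $O(n)$ mind changes. This bound is optimal. An algorithm which sees only the values of the function and the bound $n$ needs $2^{n-O(1)}$ mind changes.
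\end{abstract}

\section{Occam's razor with a few nicks}

No algorithm converts programs into shortest equivalent programs~\cite{Blu67}.\footnote{See \cite{Sch98} for a survey of minimal indices, and \cite{Web26} for the recent solution of Meyer's problem about their truth-table degree.} Shortest descriptions of strings are not computable either, but they admit a good approximation. Bauwens, Makhlin, Vereshchagin, and Zimand~\cite{BMVZ13} compute from each $n$-bit string a list of $O(n^2)$ candidates, one of which describes the string and has minimal length up to an additive constant.

Teutsch and Zimand~\cite{TZ14} asked whether this phenomenon extends to functions. They proved lower bounds and left open whether any positive result holds. In particular, they asked about polynomial-size lists with logarithmic overhead in program length, and about quadratic-size lists. Vereshchagin~\cite{Ver14} answered negatively for Kolmogorov numberings. If a computable list always contains a program equivalent to the input $e$ and within $\epsilon(e)$ bits of minimal length, then the list has size at least $2^{\size{e}-\epsilon(e)-O(1)}$ for infinitely many~$e$.

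The two settings differ in a basic way. The lists for strings consist of hash values, and hashing presupposes that the object always arrives in the same form. A function arrives as one of infinitely many programs which need not resemble each other. We show that, for total functions, this obstacle can be removed at the price of linearly many guesses.

\begin{definition}\label{d:naming}
A \emph{naming procedure} for a numbering $\phi$ is a computable function $g(e,s)$ such that, whenever $\phi_d$ and $\phi_e$ are total, the limits $\lim_s g(d,s)$ and $\lim_s g(e,s)$ exist and
\[
\lim_s g(d,s)=\lim_s g(e,s) \iff \phi_d=\phi_e .
\]
We call $\lim_s g(e,s)$ the \emph{name} of $\phi_e$. A \emph{mind change} on $e$ is a stage $s$ with $g(e,s+1)\neq g(e,s)$.
\end{definition}

Equality of total programs is undecidable, so some mind changes are unavoidable. The obvious methods compare $e$ with other programs and revise their guess when one of those reveals a difference. They can be forced to revise exponentially often.

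\paragraph{Numberings and lists.} A \emph{numbering} is a uniformly partial-recursive sequence of functions $\phi_0,\phi_1,\dotsc$. It is a \emph{Kolmogorov numbering} if for each numbering $\psi$ there is a computable \emph{translator} $t$ with $\phi_{t(y)}=\psi_y$ and $\size{t(y)}\le\size{y}+O(1)$. Unless stated otherwise, $\phi$ is an arbitrary Kolmogorov numbering. We write $\ell(f)$ for the length of the least $\phi$-index of~$f$.

An \emph{enumerator} $L$ is an algorithm which, on input $e$, prints the members of a set $L(e)$. It need not halt. This is the notion of approximation which Beigel et al.~\cite{BBF06} studied for Kolmogorov complexity. If the algorithm always halts, we call $L$ a \emph{computable list}.

We write $f=^*g$, and call $g$ a \emph{finite variant} of $f$, if the two functions agree on all but finitely many inputs. Our positive results also hold for a more demanding notion, due to Durand, Shen, and Vereshchagin~\cite{DSV02}, in which no information about $f$ is lost.

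\begin{definition}
An index $p$ is an \emph{eventual program} for a total function $f$ if $\phi_p(x)=\pair{f(0),\dotsc,f(x)}$ for all but finitely many $x$. The least length of an eventual program for $f$ is denoted by $\ell_\infty(f)$.
\end{definition}

An eventual program determines every value of $f$ in the limit. Keeping only the last entry of its output gives a finite variant of~$f$.

\paragraph{Results and roadmap.} Section~\ref{s:tech} develops a combinatorial lemma, from which we derive the positive results below.
\begin{itemize}
\item Every numbering has a naming procedure with $O(\size{e})$ mind changes (Theorem~\ref{t:names}). For Kolmogorov numberings this is optimal (Proposition~\ref{p:nameslower}). Access to the text of the program is essential: with an oracle for $f$ and a bound $n\ge\ell(f)$, one needs $2^{n-O(1)}$ mind changes (Proposition~\ref{p:blackbox}).

\item There is an enumerator with lists of size $O(\size{e}^2)$ which, for every total $\phi_e$, prints a program of length at most $\ell(\phi_e)+O(1)$ for a total finite variant of $\phi_e$. It also prints an eventual program within the same bound (Theorem~\ref{t:lists}).

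\item Lists of size $O(\size{e}^3)$ compete with all eventual programs. They contain one of length at most $\ell_\infty(\phi_e)+O(\log\size{e})$ (Theorem~\ref{t:eventual}).

\item The second result fails in four neighboring settings, even with lists of size $2^{\size{e}/4}$ and overhead $\size{e}/4$ (Theorem~\ref{t:lower} and Corollary~\ref{c:lower}). One cannot forbid errors, admit partial functions, use computable lists, or compete with the shortest program for a finite variant.
\end{itemize}

Thus the list size and overhead known for strings are attainable for total functions. The questions of~\cite{TZ14}, read literally, retain the negative answers of~\cite{Ver14}; our results identify what must change for the answer to become positive. We do not determine the optimal list size in Theorem~\ref{t:lists}. Our lower bound is linear (Proposition~\ref{p:linear}).

\begin{question}
Does Theorem~\ref{t:lists} hold with lists of size $O(\size{e})$?
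\end{question}

\paragraph{Related ideas.} Limiting procedures which send all indices of a function to one value appear in inductive inference as \emph{standardizing operations}; see~\cite{FKW84}. Our concern is the number of mind changes, on the class of all total recursive functions. Programs with finitely many errors are also familiar in that subject~\cite{CS83}. Chen~\cite{Che82} showed that allowing them helps a learner to find programs of minimal size up to a recursive factor. Hoyrup and Rojas~\cite{HR17} proved that whatever is semidecidable about a function from its programs is semidecidable from an oracle and a bound on program length. Section~\ref{s:names} shows that these two kinds of access are exponentially far apart when one counts the mind changes needed for naming.

Our main construction combines the halving method of Barzdin and Freivalds~\cite{BF72}, multiplicative reweighting as in~\cite{LW94}, and the division of a tree into heavy paths~\cite{ST83}. The new ingredient is an invariant which tolerates voters who arrive arbitrarily late or never. The hashing step in Theorem~\ref{t:eventual} is the on-line matching method of~\cite{BMVZ13}, and Proposition~\ref{p:linear} adapts an argument from~\cite{BBF06}.

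\paragraph{Notation and prerequisites.} We identify natural numbers with binary strings in length-lexicographic order, so that $\size{e}=\lfloor\log(e+1)\rfloor$. Logarithms are binary. $K$ is the halting set and $K_s$ is its approximation at stage $s$. We use the Limit Lemma and the Recursion Theorem~\cite{Soa87}, the latter in the following form.

\begin{lemma}\label{l:self}
Let $\psi^r$ be a numbering, uniformly in $r$. Then for some $r$ the function $\phi_r$ is a translator from $\psi^r$ to $\phi$.
\end{lemma}
\begin{proof}
Let $t$ be a translator for the numbering which assigns $\psi^r_y$ to the string $1^r0y$. By the Recursion Theorem there is an $r$ with $\phi_r(y)=t(1^r0y)$ for all~$y$.
\end{proof}

Hence, while constructing a family of programs, we may assume that we know their $\phi$-indices, and that these are at most $O(1)$ bits longer than our own indices for them.

\section{A proof technique linking the programs of one function}\label{s:tech}

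\paragraph{Warm up: voting with absentees.} Suppose that $2^n$ programs all compute infinite binary sequences. At each node of the binary tree, let the programs passing through that node vote for the child which they visit next. A program loses at most $n$ votes, since each loss at least halves its company. The node which it enters after its last loss depends only on its sequence. That node also determines the sequence, because afterwards the program follows the majority. So we obtain a name with at most $n$ mind changes.

When programs can diverge, we cannot wait for all the votes, and counting the votes cast so far does not work. An adversary can move one program $e$ ahead of the crowd and, at each fork, sacrifice two other programs in order to outvote it. The crowd may later overturn every one of these decisions. Meanwhile $e$ has changed its mind exponentially often.

Our remedy is to increase the weight of a program whenever it is on the losing side. Outvoting the same program again then becomes more expensive. The difficulty is to keep the weights bounded, since programs which gained weight at different forks may meet later and vote together.

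\subsection{Programs as particles}

For a total function $f$, put
\[
\code(f)=1^{f(0)}\,0\,1^{f(1)}\,0\,1^{f(2)}\,0\cdots .
\]
For a partial function the code ends just before the block of the first undefined value. Binary strings are the nodes of a tree whose root is the empty string $\lambda$. The \emph{subtree of $u$} consists of $u$ and its extensions.

Fix any numbering $\phi$, and regard each index $e$ as a \emph{particle} which starts at the root and walks along $\code(\phi_e)$. By dovetailing, we obtain a computable schedule in which at most one particle moves at each stage, a move goes from a node to a child, and each particle $e$ eventually visits every prefix of $\code(\phi_e)$.

At each stage, every node will have one \emph{heavy} child and one \emph{light} child. The root is not light. Let $\Lambda_s(e)$ be the set of nodes which, at stage $s$, are light and are prefixes of the position of~$e$.

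\subsection{The underdog method}

\begin{underdog}
One can choose the heavy children at each stage, computably, so that the following hold.
\begin{enumerate}[\scshape (i)]
\item $\Lambda_0(e)$ is empty, and at each stage $\Lambda_s(e)$ gains one node, loses one node, or stays the same.
\item $\Lambda_s(e)$ gains a node at no more than $5(\size{e}+1)$ stages.
\item Each node changes its heavy child only finitely often.
\end{enumerate}
\end{underdog}

\begin{proof}
Each particle has a \emph{weight} and each node $v$ has a \emph{load} $W(v)$. Initially particle $e$ has weight $1/[(e+1)(e+2)]$, so the weights sum to~1. The root has load~1, all other loads are~0, and the heavy child of $v$ is $v0$. To \emph{boost} a particle is to multiply its weight by $4/3$. Weights change in no other way.

Suppose that a particle of weight $x$ moves from $v$ to a child $u$. Let $h$ and $l$ be the loads of the heavy and light children of $v$ before the move.
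\begin{description}
\item{\it Case 1:} $u$ is heavy.

Add $x$ to $W(u)$.

\item{\it Case 2:} $u$ is light and $l+\frac43x\le 2h$.

Boost the moving particle and add $\frac43x$ to $W(u)$.

\item{\it Case 3:} $u$ is light and $l+\frac43x>2h$.

Add $x$ to $W(u)$. Make $u$ heavy and its sibling $u'$ light. Boost every particle in the subtree of $u'$, and multiply every load in that subtree by $4/3$.
\end{description}
At any stage only finitely many particles have left the root and only finitely many loads are nonzero. So the construction is computable.

Define
\[
F(h,l)=\max\left\{h,\ \frac h2+\frac{3l}4\right\},
\]
and let $a(v)$ be the total weight of the particles located exactly at $v$. We claim that every node $v$, with $h$ and $l$ the current loads of its heavy and light children, always satisfies
\begin{equation}\label{e:inv}
l\le 2h \qquad\text{and}\qquad a(v)+F(h,l)\le W(v).
\end{equation}
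The first inequality gives $h/2\ge l/4$, and therefore
\begin{equation}\label{e:max}
F(h,l)\ge\max\{h,l\}.
\end{equation}

The claim holds initially. Consider a move from $v$ to $u$. At $u$, the quantities $a(u)$ and $W(u)$ grow by the same amount, and the loads of the children do not change. At a node in the subtree of $u'$, either nothing changes or all the terms of~\eqref{e:inv} are multiplied by $4/3$. The only other node affected is $v$ itself. There $W(v)$ is unchanged and $a(v)$ drops by $x$. It thus suffices to show that the new loads $h',l'$ of the heavy and light children of $v$ satisfy
\[
l'\le 2h' \qquad\text{and}\qquad F(h',l')\le F(h,l)+x .
\]
In Case~1 we have $(h',l')=(h+x,l)$, and both statements are clear. In Case~2 we have $(h',l')=(h,l+\frac43x)$. The first statement is the hypothesis of the case, and the second holds because $\frac34\cdot\frac43x=x$.

In Case~3 we have $(h',l')=(l+x,\frac43h)$. Here
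\[
h'\ge\tfrac34\left(l+\tfrac43x\right)>\tfrac32h\ge l',
\]
which proves the first statement. By~\eqref{e:max}, $h'\le F(h,l)+x$. Finally, the hypothesis of the case implies $h/2\le l/4+x/2$, so
\[
\frac{h'}2+\frac{3l'}4=\frac{l+x}2+h\le\frac h2+\frac{3l}4+x\le F(h,l)+x .
\]
This establishes~\eqref{e:inv}.

By~\eqref{e:inv} and~\eqref{e:max}, the load of a child never exceeds that of its parent. The load of the root is always~1. Hence all loads are at most~1, and by~\eqref{e:inv} so are all weights. Since
\[
(e+1)(e+2)\le 4^{\size{e}+1}<(4/3)^{5(\size{e}+1)},
\]
particle $e$ is boosted at most $5(\size{e}+1)$ times.

Now we examine the sets $\Lambda_s(e)$. Case~1 changes none of them. In Case~2 the moving particle gains $u$ and is boosted. In Case~3 the particles in the subtree of $u'$ gain $u'$ and are boosted, while the particles which were already in the subtree of $u$ lose $u$. Nothing else changes. This proves \textsc{(i)} and \textsc{(ii)}.

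For \textsc{(iii)}, fix a node $v$. If at most one child of $v$ is ever visited, then its heavy child changes at most once. Otherwise choose, for each child, a particle which visits it. Once both have arrived, every change at $v$ boosts one of these two particles. That can happen only finitely often.
\end{proof}

We use this construction for the rest of the paper. Call a node \emph{finally light} if it is light at all large stages. For a total recursive function $f$, let $\Lambda(f)$ be the set of finally light prefixes of $\code(f)$. This definition does not refer to a particular program for~$f$.

\begin{lemma}\label{l:limit}
If $\phi_e=f$ is total, then $\Lambda(f)$ is finite and $\Lambda_s(e)=\Lambda(f)$ for all large~$s$.
\end{lemma}
\begin{proof}
The set $\Lambda_s(e)$ cannot lose nodes more often than it gains them, so it settles on a finite set of prefixes of $\code(f)$. Each prefix $u$ of $\code(f)$ is eventually reached by $e$, and the status of $u$ eventually stops changing. Hence $u$ belongs to the final set exactly when it is finally light.
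\end{proof}

\section{Canonical names}\label{s:names}

\begin{theorem}\label{t:names}
Every numbering has a naming procedure which makes at most $10(\size{e}+1)$ mind changes on each index~$e$.
\end{theorem}
\begin{proof}
Let $g(e,s)$ be the longest node in $\Lambda_s(e)\cup\{\lambda\}$. By the Underdog Lemma, this set changes at most $10(\size{e}+1)$ times. If $\phi_e=f$ is total, then by Lemma~\ref{l:limit} the guesses converge to the longest node $\nu(f)$ in $\Lambda(f)\cup\{\lambda\}$. This node depends only on $f$. Conversely, $\code(f)$ is the path which passes through $\nu(f)$ and from there always takes the child that is not finally light. So $\nu(f)$ determines~$f$.
\end{proof}

In particular, one can compute $\nu(\phi_e)$ from $e$ and $\log\size{e}+O(1)$ bits of advice, namely the number of mind changes. By binary search, $\log\size{e}+O(1)$ queries to $K$ also suffice. The next proposition shows that the theorem is tight up to a constant factor.

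\begin{proposition}\label{p:nameslower}
Let $g$ be a naming procedure for a Kolmogorov numbering $\phi$. For every $n$ there is an index $e$ of a total function, with $\size{e}\le n+O(1)$, on which $g$ makes at least $n$ mind changes.
\end{proposition}
\begin{proof}
We build a program for each string $z$ of length $n$. By Lemma~\ref{l:self}, we can watch the guesses of $g$ on these programs. At the start of round $i=1,\dotsc,n$, the \emph{active} programs are those whose strings extend a certain prefix of length $i-1$, and all of them have produced the same finite sequence of values.

Let the active programs append zeros, in step, until a new stage at which they all receive the same guess $v$. Such a stage comes, for otherwise they would compute the same total function without receiving the same name. Next each active program $z$ appends the $i$-th bit of $z$ and resumes appending zeros. This divides them into two halves. Wait for a later stage at which every program in one half receives a guess other than $v$. This stage also comes, since two different total functions cannot both have the name~$v$. Only that half remains active.

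After round $n$, the remaining program appends zeros forever. Its guess has changed in every round.
\end{proof}

The proof of Theorem~\ref{t:names} uses the moments at which $e$ produces its values, as well as the values themselves. Some such use of the program is unavoidable. Define a \emph{black-box naming procedure} to be an oracle machine $G$ with the following property. For every $n$ and every total $f$ with $\ell(f)\le n$, the values $G^f(n,s)$ are all defined and converge as $s\to\infty$, and for fixed $n$ different such functions give different limits.

\begin{proposition}\label{p:blackbox}
Let $G$ be a black-box naming procedure. For all large $n$ there is a total $f$ with $\ell(f)\le n$ for which $G^f(n,\cdot)$ makes at least $2^{n-O(1)}$ mind changes.
\end{proposition}
\begin{proof}
We construct finitely supported functions $f_i$ and stages $s_i$ such that $G^{f_i}(n,\cdot)$ makes at least $i$ mind changes by stage $s_i$. Let $f_0$ be identically zero and let $s_0=0$. Given $f_i$ and $s_i$, choose $x$ beyond the support of $f_i$ and beyond all oracle queries made through stage $s_i$. Let $f_i'$ be the result of changing $f_i(x)$ to~1. Search for a stage $s_{i+1}>s_i$ and a function $f_{i+1}\in\{f_i,f_i'\}$ with
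\[
G^{f_{i+1}}(n,s_{i+1})\ne G^{f_i}(n,s_i).
\]
The step succeeds provided that $\ell(f_i)\le n$ and $\ell(f_i')\le n$.

Let $c$ be a constant and let $i<2^{n-c-1}$. Either of $f_i$ and $f_i'$, once constructed, is specified by a self-delimiting code for $c$ followed by a string of length $n-c$ which holds $i$ and one more bit. This description also reveals $n$. So both functions have programs of length $n-c+O(\log c)$, which is at most $n$ for a suitable $c$. By induction the construction continues through all $i<2^{n-c-1}$.
\end{proof}

\section{Approximability of minimal programs}\label{s:lists}

A name may be a very long string, and the heavy path from it is not computable. We address both problems by restricting attention to the forks made by short programs.

Let $T_k$ be the set of nodes visited by particles of length at most $k$, and let $T_{k,s}$ be the part visited by stage $s$. A \emph{fork} of $T_k$ is a node with both children in $T_k$. Since $T_k$ is a union of fewer than $2^{k+1}$ paths, it has fewer than $2^{k+1}$ forks. Let $B_k$ consist of the root and the children of these forks. The sets $B_k$ are uniformly enumerable and $\size{B_k}<2^{k+2}$. As nodes enter $B_k$, give them distinct \emph{labels} from $\{0,1\}^{k+2}$.

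The \emph{$k$-trail} from a node $u$ at stage $s$ is the following finite walk. Start at $u$. As long as the current node has a child in $T_{k,s}$, move to such a child, choosing the one which is heavy at stage $s$ if there are two.

Define a numbering $\psi$ as follows. To compute $\psi_y(x)$, put $k=\size{y}-2$ and wait until some node $u\in B_k$ receives the label $y$. Then search for a stage $s\ge x$ at which the $k$-trail from $u$ ends in a string with at least $x+1$ zeros. Output the tuple of the first $x+1$ values encoded by that string.

For a total recursive $f$, let $y_k(f)$ be the label of the longest node in $B_k\cap(\Lambda(f)\cup\{\lambda\})$.

\begin{lemma}\label{l:label}
\mbox{}
\begin{enumerate}[\scshape (i)]
\item If $f$ is total and $\ell(f)\le k$, then $\psi_{y_k(f)}$ is total, and $\psi_{y_k(f)}(x)=\pair{f(0),\dotsc,f(x)}$ for all large~$x$.
\item From $e$ and $k$ one can enumerate a set $Y(e,k)\subseteq\{0,1\}^{k+2}$ of size at most $5\size{e}+6$ which contains $y_k(\phi_e)$ whenever $\phi_e$ is total.
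\end{enumerate}
\end{lemma}
\begin{proof}
(\textsc{i}): Let $u$ be the node labeled $y_k(f)$. Choose a stage $s_0$ by which all of $B_k$ lies in $T_{k,s_0}$ and after which no fork of $T_k$ changes its heavy child. We claim that, for $s\ge s_0$, the $k$-trail from $u$ stays on $\code(f)$.

Suppose that the trail is at a prefix $v$ of $\code(f)$, and let $v'$ be the child of $v$ on $\code(f)$. Since $\ell(f)\le k$, we have $v'\in T_k$. If $v$ is not a fork, then the trail either stops or moves to $v'$. If $v$ is a fork, then $v'$ belongs to $B_k$ and is longer than $u$. So $v'$ is not finally light. It is therefore heavy at stage $s$, and the trail moves to it. This proves the claim.

Every prefix of $\code(f)$ eventually enters $T_{k,s}$, so the length of the trail tends to infinity. Thus the search halts for every $x$, and its answer is correct for $x\ge s_0$.

\medskip
(\textsc{ii}): Enumerate the label of the root, and the label of every node which appears in $B_k$ and in some $\Lambda_s(e)$. The size bound follows from the Underdog Lemma, and correctness follows from Lemma~\ref{l:limit}.
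\end{proof}

Our main theorem is now within reach.

\begin{theorem}\label{t:lists}
For every Kolmogorov numbering $\phi$ there is an enumerator $L$, with $\size{L(e)}=O(\size{e}^2)$, such that whenever $\phi_e$ is total, $L(e)$ contains
\begin{enumerate}[\scshape (i)]
\item an index of a total finite variant of $\phi_e$, and
\item an eventual program for $\phi_e$,
\end{enumerate}
both of length at most $\ell(\phi_e)+O(1)$.
\end{theorem}
\begin{proof}
Let $\psi'_y(x)$ be the last entry of $\psi_y(x)$, and let $t$ and $t'$ be translators from $\psi$ and $\psi'$ to $\phi$. Put
\[
L(e)=\{t(y),\,t'(y) \colon k\le\size{e}\text{ and }y\in Y(e,k)\}.
\]
This set has at most $2(\size{e}+1)(5\size{e}+6)$ members. If $f=\phi_e$ is total, take $k=\ell(f)\le\size{e}$ and $y=y_k(f)$. By Lemma~\ref{l:label}, the indices $t'(y)$ and $t(y)$ belong to $L(e)$ and satisfy \textsc{(i)} and \textsc{(ii)} respectively. Their lengths are at most $k+O(1)$.
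\end{proof}

Theorem~\ref{t:lists} compares an eventual program with the best exact program. At a logarithmic cost we can compare it with the best eventual program. Here the canonical nature of the labels matters: two parties who hold unrelated descriptions of $f$ arrive at the same string, and can then hash it.

\begin{theorem}\label{t:eventual}
For every Kolmogorov numbering $\phi$ there is an enumerator $L$, with $\size{L(e)}=O(\size{e}^3)$, such that whenever $\phi_e$ is total, $L(e)$ contains an eventual program for $\phi_e$ of length at most $\ell_\infty(\phi_e)+O(\log\size{e})$.
\end{theorem}
\begin{proof}
Fix $c$ with $\ell_\infty(f)\le\ell(f)+c$ for all total recursive $f$. Let $n=\size{e}$.

\medskip\noindent{\it Step 1: from eventual programs to labels.}
There is a partial $K$-computable function $D(n,p)$, with values in $\{0,1\}^{n+2}$, which equals $y_n(f)$ whenever $p$ is an eventual program for a total recursive~$f$. Indeed, to find $f(0),\dotsc,f(x)$, search for a tuple $\tau$ of length $x+1$ and a number $s_0$ such that, for all $s\ge s_0$, the computation $\phi_p(s)$ diverges or outputs an extension of $\tau$. The oracle decides this condition. Such a pair exists, and only the correct $\tau$ can occur in one. The oracle also computes the finite set $B_n$ and, by the Limit Lemma, decides which nodes are finally light. These data determine $y_n(f)$.

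\medskip\noindent{\it Step 2: hashing the labels.}
For each $j\le n+c$, choose a bipartite graph $G_{n,j}$ with left side $\{0,1\}^{n+2}$, right side $\{0,1\}^{j+2}$, and left degree at most $n+7$, in which every set of $2^j$ left vertices has more than $2^{j+1}$ neighbors. If each left vertex picks $n+7$ neighbors independently at random, this property fails with probability at most
\[
2^{(n+2)2^j}\cdot 2^{2^{j+2}}\cdot 2^{-(n+7)2^j}<1 .
\]
So we can find such a graph by exhaustive search, without an oracle.

Using $K$, dovetail the computations $D(n,p)$ for $\size{p}\le n+c$. When one outputs $y$, submit $y$ at level $\size{p}$. A string submitted at level $j$ is matched with an unused neighbor in $G_{n,j}$, if it has one. Otherwise it is \emph{rejected} and submitted at level $j-1$. Repeated submissions of a string at the same level are ignored.

We show by downward induction that level $j$ rejects fewer than $2^j$ strings. It receives at most $2^j$ strings directly and fewer than $2^{j+1}$ from above. If it rejected $2^j$ of them, it would match fewer than $2^{j+1}$. But the rejected strings would have more than $2^{j+1}$ neighbors, all used, which is a contradiction. In particular, level~0 rejects nothing. Hence each value $D(n,p)$ is matched at some level $j\le\size{p}$.

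Let $E^K(n,r)$ be the string matched with the right vertex $r$ of $G_{n,\size{r}-2}$, if any. This is a partial $K$-computable function.

\medskip\noindent{\it Step 3: removing the oracle.}
Define a program $q(n,r)$ as follows. On input $x$, it searches for $s\ge x$ such that $E^{K_s}(n,r)$ outputs some $y$ within $s$ steps and $\psi_y(x)$ halts within $s$ steps. It then outputs $\psi_y(x)$. We can compute a $\phi$-index for $q(n,r)$ of length $\size{r}+O(\log n)$. If $E^K(n,r)=y$, then $E^{K_s}(n,r)$ outputs $y$ within $s$ steps for all large $s$. If moreover $\psi_y$ is total, then $q(n,r)$ computes a total finite variant of~$\psi_y$.

Let $L(e)$ consist of the programs $q(n,r)$, where $r$ is a neighbor of some $y\in Y(e,n)$ in some $G_{n,j}$. There are $O(n^3)$ of them. Suppose that $f=\phi_e$ is total, and let $p$ be a shortest eventual program for $f$. Then $\size{p}\le n+c$, and $D(n,p)=y_n(f)\in Y(e,n)$ is matched with a neighbor $r$ of length at most $\size{p}+2$. Since $\ell(f)\le n$, Lemma~\ref{l:label} shows that $q(n,r)$ is an eventual program for~$f$.
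\end{proof}

Constant functions already prevent the lists of Theorem~\ref{t:lists} from being sublinear.

\begin{proposition}\label{p:linear}
Let $L$ be an enumerator and let $c$ be a constant. Suppose that, whenever $\phi_e$ is total, $L(e)$ contains a $p$ with $\phi_p=^*\phi_e$ and $\size{p}\le\ell(\phi_e)+c$. Then $\size{L(e)}=\Omega(\size{e})$ for infinitely many~$e$.
\end{proposition}
\begin{proof}
Compute from each $x$ an index $e(x)$, of length at most $\size{x}+O(1)$, for the constant function with value~$x$. Let $d$ be a large constant and $n$ a power of two. Put $k_i=n-id$ for those $i\ge0$ with $n-id>n/2$. Let $S_0=\{0,1\}^n$. Let $S_{i+1}$ consist of the first $2^{k_{i+1}}$ strings $x\in S_i$ for which $L(e(x))$ is seen to have a member whose length lies in
\[
I_i=[k_i-1,\ k_i+d-2].
\]

We check that this search succeeds. A string in $S_i$ is specified by $d$ and its rank written with exactly $k_i$ bits, because $k_i$ and $d$ determine $n$ and $i$. So for each $x\in S_i$ the list contains a program for a finite variant of the constant $x$ whose length is at most $k_i+O(\log d)+c$. For large $d$ this is at most $k_i+d-2$. These $2^{k_i}$ programs are distinct, and fewer than half of them are shorter than $k_i-1$.

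The intervals $I_i$ are disjoint. Hence a string $x$ in the last set has $\size{L(e(x))}\ge n/(2d)-1$.
\end{proof}

\section{Non-approximability in the neighboring settings}\label{s:lower}

We now show that each concession in Theorem~\ref{t:lists} is needed. Part~\textsc{(iii)} below is a version of Vereshchagin's theorem~\cite{Ver14} for total functions and finite variants.

\begin{theorem}\label{t:lower}
Let $\phi$ be a Kolmogorov numbering, $L$ an enumerator, and $b$ a computable function. For all $1\le k\le m$, and for each item below, there is an index $e$ with $\size{e}\le m+k+O(\log m)$ which satisfies that item.
\begin{enumerate}[\scshape (i)]
\item $\phi_e$ is total and $\ell(\phi_e)\le k+O(\log m)$. If $\size{L(e)}\le2^k$, then for every $p\in L(e)$ with $\size{p}\le m$, the function $\phi_p$ differs from $\phi_e$ on more than $b(m)$ inputs.
\item $\ell(\phi_e)\le k+O(\log m)$, and $(*)$ holds.
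\item Provided that $L$ is a computable list: $\phi_e$ is constant, $\ell(\phi_e)\le k+O(1)$, and $(*)$ holds.
\item $\phi_e$ is total, some $f=^*\phi_e$ has $\ell(f)\le k+O(1)$, and $(*)$ holds.
\end{enumerate}
Here $(*)$ is the statement: if $\size{L(e)}\le2^k$, then no $p\in L(e)$ with $\size{p}\le m$ satisfies $\phi_p=^*\phi_e$.
\end{theorem}

\begin{proof}
Let $Q=2^k$. Call the indices of length at most $m$ \emph{candidates}, and let $M<2^{m+1}$ be their number. For each pair $k,m$ we construct $N$ programs, called \emph{players}, where $N=O(QM)$ is specified below. By Lemma~\ref{l:self} we know their $\phi$-indices, and these have length at most $m+k+O(\log m)$. The \emph{list} of a player with index $e$ consists of the candidates among the first $Q$ distinct elements printed by $L$ on input~$e$. In total, the lists grow at most $NQ$ times.

\medskip
(\textsc{i}): Take $N=8Q(M+1)$ and write $b=b(m)$. The idea is to send a few players ahead of the others. If $L$ serves them with new list entries, it uses up space. If it serves them with old entries, the remaining players turn the other way, and many of their entries become useless.

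The construction has phases $t=0,1,\dotsc$. In phase $t$ there is a binary string $\sigma_t$, a target function $f_t=\sigma_t0^\infty$, and a set $A_t$ of players, each of which has so far produced a finite initial segment of $f_t$. Some candidates are marked as \emph{spent}. A spent candidate has been seen to disagree with $\sigma_t$ in more than $b$ places. Initially $\sigma_0$ is empty, $A_0$ contains all players, and nothing is spent. A phase consists of rounds of the following form.

\begin{description}
\item{\it Step 1.} For $z\in A_t$, let $V(z)$ be the set of unspent candidates currently in the list of $z$. Find a nonempty $R\subseteq A_t$ with $\size{R}\le M+1$ and the following property: any set of candidates which meets $V(z)$ for all $z\in R$ meets $V(z)$ for at least half of all $z\in A_t$.

Such an $R$ exists. If we sample $M+1$ members of $A_t$ independently, a fixed set which meets fewer than half of the sets $V(z)$ meets all the sampled ones with probability less than $2^{-M-1}$. There are only $2^M$ sets of candidates.

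\item{\it Step 2.} Choose $x\ge\size{\sigma_t}$ beyond every input on which a player in $A_t$ has been defined, and let $J=\{x,\dotsc,x+2b\}$. Let the players in $R$ go on computing $f_t$, while the others pause. Wait until each $z\in R$ has an unspent candidate $p_z$ in its list which outputs~0 on at least $b+1$ members of~$J$.

\item{\it Step 3.} Pause the players in $R$. If $p_z\notin V(z)$ for some $z\in R$, begin a new round of the same phase. Otherwise end the phase. Mark every $p_z$ as spent, put $A_{t+1}=A_t\setminus R$, and let $\sigma_{t+1}$ consist of the first $x$ values of $f_t$ followed by $2b+1$ ones.
\end{description}

The stated conditions on players and spent candidates are preserved. A completed round which does not end its phase witnesses the growth of a list, so there are finitely many such rounds.

To bound the number of phases, count the pairs $(z,p)$ in which $p$ is a spent candidate in the list of the player $z$. This count never decreases and is at most $NQ$. For $t\le4Q$ we have $\size{A_t}\ge N-4Q(M+1)=N/2$. By the choice of $R$, ending such a phase raises the count by at least $N/4$. So the phases $0,\dotsc,4Q$ cannot all end.

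It follows that the wait in Step~2 lasts forever in some phase $t\le 4Q$. Then all players in $R$ compute $f_t$, and one of them never obtains a suitable candidate. In the list of that player, a spent candidate disagrees with $\sigma_t$ more than $b$ times, and an unspent candidate fails to output~0 on at least $b+1$ members of $J$. Finally, $f_t$ can be computed from $k$, $m$, and $t$, so $\ell(f_t)\le k+O(\log m)$.

\medskip
For the remaining parts, take $N=(k+1)M+1$ and use $2Q$ \emph{colors}. Given the current lists, call a coloring $\chi$ of the players \emph{evasive} if, for every coloring $\gamma$ of the candidates, some player $z$ has $\gamma(p)\ne\chi(z)$ for all $p$ in its list. Evasive colorings exist. Indeed, for fixed $\gamma$ and random $\chi$, every player finds its own color in its list with probability at most $1/2$, independently of the others, and $(2Q)^M2^{-N}<1$.

Compute an evasive coloring at stage~0, and \emph{recolor} by computing a new one whenever a list grows. Let $\chi_s$ be the coloring in force at the end of stage $s$, and let $\chi$ be the last one. Suppose that we have a function $f_a$ for each color $a$, no two of them finite variants of each other, and that every player $z$ computes a finite variant of $f_{\chi(z)}$. Put $\gamma(p)=a$ if $\phi_p=^*f_a$, and color the other candidates arbitrarily. Evasiveness then yields a player whose index satisfies~$(*)$. It remains to choose the functions.

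\medskip
(\textsc{ii}): The function $f_a$ has value~0 on $\pair{a',s}$ if $a'=a$ or if a recoloring occurs after stage $s$. Elsewhere it is undefined. Player $z$ outputs~0 on $\pair{a',s}$ if $a'=\chi_s(z)$ or if a recoloring occurs after stage $s$, and it is undefined elsewhere. Then $z$ computes exactly $f_{\chi(z)}$. Distinct colors give functions which differ infinitely often. Each $f_a$ is specified by $k$, $m$, and $a$, so $\ell(f_a)\le k+O(\log m)$.

\medskip
(\textsc{iv}): Let $f_a$ be the constant function with value $a$, so that $\ell(f_a)\le k+O(1)$. Player $z$ computes the total function $s\mapsto\chi_s(z)$.

\medskip
(\textsc{iii}): Proceed as in \textsc{(iv)}, but compute the complete lists before stage~0. No recoloring occurs, so player $z$ computes the constant $\chi(z)$.
\end{proof}

\begin{corollary}\label{c:lower}
Weaken Theorem~\ref{t:lists}\,\textsc{(i)} by allowing lists of size $O(2^{\size{e}/4})$, overhead $\size{e}/4+O(1)$, and finite variants which need not be total. The statement still becomes false after any one of the following changes:
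\begin{enumerate}[\scshape (i)]
\item the listed program must compute $\phi_e$ exactly;
\item $\phi_e$ is allowed to be partial;
\item $L$ must be a computable list;
\item $\ell(\phi_e)$ is replaced by $\min\{\ell(f)\colon f=^*\phi_e\}$.
\end{enumerate}
\end{corollary}
\begin{proof}
Apply the corresponding part of Theorem~\ref{t:lower} with $m=2k$ and $k$ large. Then $\size{e}\le3k+O(\log k)$, so $\size{L(e)}\le2^k$. The promised program would have length at most $7k/4+O(\log k)\le m$, which the theorem rules out.
\end{proof}

\end{document}
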